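\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ph}{\boldsymbol{\phi}}
\newcommand{\dif}{\mathsf{d}}
\newcommand{\ima}{\boldsymbol{i}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\re}{\mathsf{Re}}
\DeclareMathOperator{\im}{\mathsf{Im}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Convex $\RP$-surfaces at poles: a short proof]{Convex $\RP$-surfaces at poles of cubic differentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nie proved that an end of a convex $\RP$-surface has finite volume, geodesic boundary, or piecewise geodesic boundary with $m-3$ vertices precisely when the Pick differential has there a pole of order at most $2$, of order $3$, or of order $m\geq4$, respectively. We give a short proof, which uses neither exponential decay of the Blaschke metric to the flat metric nor any Stokes-type analysis. Quadratic decay and Gronwall's inequality yield one asymptotic formula for the affine sphere that covers all poles of order at least $3$. The formula also removes an angle restriction from Nie's description of the boundary at a third order pole.
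\end{abstract}

\maketitle

\section{Statement of results}

\subsection{Cubic differentials and convex $\RP$-structures}
Throughout, $\Sigma$ is a connected Riemann surface, possibly of infinite type, $\ph$ is a holomorphic cubic differential on $\Sigma$, and $g$ is a complete conformal metric solving \emph{Wang's equation}
\begin{equation}\label{eqn_wang}
\kappa_g=-1+\|\ph\|_g^2 .
\end{equation}
(There is exactly one such $g$, unless $\ph=0$ and $\Sigma$ is not hyperbolic; see \cite[Theorem 1.1]{nie}. We will not need this fact.) In a coordinate $z=x+\ima y$ with $g=e^u|\dif z|^2$ and $\ph=\phi(z)\dif z^3$, Eq.\eqref{eqn_wang} is the integrability condition of the system
\begin{equation}\label{eqn_structure}
f_{zz}=u_zf_z+\tfrac{1}{\sqrt2}e^{-u}\phi\,f_{\bar z},\qquad f_{z\bar z}=\tfrac12e^uf .
\end{equation}
A solution $f:\widetilde\Sigma\to\R^3$ with $f,f_x,f_y$ linearly independent is, up to scaling, a hyperbolic affine sphere with Blaschke metric $g$ and normalized Pick differential $\ph$ \cite{wang, loftin_comp}. Since $g$ is complete, the projectivization $\delta=[f]$ is a diffeomorphism onto a properly convex domain $\Omega\subset\RP$ \cite{cheng-yau_2, li}. It identifies $\Sigma$ with a quotient $\Omega/\Gamma$, where $\Gamma\subset\SL(3,\R)$, and so defines a \emph{convex $\RP$-structure} $X$ on $\Sigma$.

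\subsection{Ends of $X$ at poles of $\ph$}
The aim of this paper is to give a simple proof of the following theorem.

\begin{theorem}[{Nie \cite[Theorem 1.3]{nie}}]\label{thm_main}
Let $p$ be any end of $\Sigma$.
\begin{enumerate}
\item\label{item_low} $X$ has finite volume at $p$ if and only if $p$ is a pole of order at most $2$.
\item\label{item_high} Given $m\geq4$, $X$ has an extension at $p$ with exactly $m-3$ vertices if and only if $p$ is a pole of order $m$.
\item\label{item_three} $X$ has an extension at $p$ with geodesic boundary if and only if $p$ is a pole of order $3$.
\end{enumerate}
In case (\ref{item_three}), let $R$ be the residue of $\ph$ at $p$. Then the eigenvalues of the holonomy around $p$ are the three numbers $\exp\big[\sqrt2\re(2\pi\ima\,a)\big]$ with $a^3=R$, and any given extension is principal if and only if $\re(R)>0$.
\end{theorem}

Here $p$ is a \emph{pole} if it is conformally a puncture at which $\ph$ is meromorphic. Removable singularities count as poles of order at most $2$. The \emph{residue} is defined by $\ph=(R+O(t))\,t^{-3}\dif t^3$ in a coordinate $t$ centered at $p$, and the holonomy is taken counterclockwise in $t$. \emph{Finite volume} means that some neighborhood of $p$ has finite Busemann volume for the Hilbert metric.

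A \emph{bordification} at $p$ is a surface $\Sigma'$ with interior $\Sigma$ whose boundary is a circle, such that a collar of this circle meets $\Sigma$ in a neighborhood of $p$. An \emph{extension of $X$ at $p$} is an $\RP$-structure $X'$ on a bordification which restricts to $X$ and has two properties. First, it is convex: its developing map is injective, with image a bounded convex subset of an affine chart. Second, it has piecewise geodesic boundary: each boundary point is modeled either on a boundary point of a half-plane or on the apex of an angle smaller than $\pi$. Points of the latter kind are the \emph{vertices}. If there are none, the boundary is \emph{geodesic}. In that case $X'$ is \emph{principal} if the holonomy around $p$ has three distinct positive eigenvalues and the boundary develops onto a segment joining its attracting and repelling fixed points.

Theorem \ref{thm_main} extends earlier results of Benoist and Hulin \cite{benoist-hulin} on finite volume surfaces, of Loftin \cite{loftin_comp, loftin_neck} on third order poles, and of Dumas and Wolf \cite{dumas-wolf} on polynomial differentials on $\C$. None of these results is assumed here, except for the general facts about affine spheres listed in Theorem \ref{thm_tools}.

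\subsection{Limits of geodesic rays}
By a \emph{ray} we mean a unit speed geodesic ray $\gamma$ of the flat metric $|\ph|^{2/3}$ which avoids the zeros of $\ph$. It is \emph{negative} if $\ph(\dot\gamma)=-1$. Two rays are \emph{parallel} if they eventually coincide or bound a flat half-band. Our proof also gives the following.

\begin{theorem}\label{thm_rays}
Let $p$ be a pole of order $m\geq3$.
\begin{enumerate}
\item If $m\geq4$, there is an extension of $X$ in which every ray tending to $p$ converges. The limit is a vertex exactly when the ray is not negative, and each open edge of the boundary consists of the limits of one family of parallel negative rays.
\item If $m=3$ and $\gamma$ is any negative ray tending to $p$, there is an extension of $X$ whose boundary consists of the limits of the rays parallel to $\gamma$.
\end{enumerate}
In both cases, on the universal cover, the Hilbert distance between the limits of two parallel negative rays is $\sqrt6$ times the width of the band between them.
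\end{theorem}

The Hilbert distance on an open segment is the absolute value of the logarithm of the cross-ratio with its endpoints. The surfaces in Theorem \ref{thm_rays} are Nie's \emph{negative ray bordifications} (see Section \ref{subsec_rays}). The statement is thus \cite[Theorem 1.4]{nie}, except that for $m=3$ the angle between $\gamma$ and the closed geodesics around $p$ is assumed there to exceed $\arcsin(\sqrt3/4)$.

\subsection{Asymptotics of the moving frame}
In a coordinate with $\ph=-\dif z^3$, the affine sphere has a natural frame $F$. When $u=0$, this frame is a diagonal matrix $E=\diag(e^{\lambda_1},e^{\lambda_2},e^{\lambda_3})$ with linear functions $\lambda_j$. The proofs in \cite{dumas-wolf, nie} study the osculation map $FE^{-1}$. The error term in its differential equation is conjugated by $E$, and hence amplified exponentially. One therefore needs exponential decay of $u$ at the sharp rate, a Stokes-type analysis in the directions where the two rates agree, and a second analysis at third order poles, where $u$ decays more slowly.

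We never multiply by $E^{-1}$. The map $\delta$ only sees the largest terms, so it is enough to know $F$ up to an error that is small compared with $\|E\|$. For this, the quadratic decay of $u$ given by the maximum principle suffices. Moving first along a negative ray and then perpendicularly to it, we obtain
\[
f=e^{\lambda_1}v_1+e^{\lambda_2}v_2+o\big(e^{\lambda_1}+e^{\lambda_2}\big)
\]
uniformly in a sector around the ray, with constant vectors $v_1,v_2$. The segment between $[v_1]$ and $[v_2]$ is an edge of $\Omega$. One sector deals with a third order pole, and $m-3$ overlapping sectors deal with a pole of order $m\geq4$. We then take the boundary circle directly from $\pa\Omega$, which makes normal forms and half-plane models of higher order poles unnecessary.

The ingredients have several precedents. Asymptotic integration of \eqref{eqn_structure} along rays is due to Loftin \cite{loftin_comp}, and the treatment of integrable errors is classical \cite{levinson}. The function $\log\|E\|$ is the triangular Finsler norm used by Reid \cite{reid}, who obtained holonomy asymptotics on closed surfaces without Stokes lines. Moriani \cite{moriani} studied the analogous polygons for maximal surfaces in $\mathbf{H}^{2,n}$ by a different method, comparing ideal boundaries. For Part (\ref{item_low}), and for showing that a bordified end is a pole, we keep the strategy of \cite{nie}, which builds on \cite{benoist-hulin, dumas-wolf}, and shorten the arguments.

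\subsection*{Organization of the paper}
Chapter \ref{sec_wang} contains the quoted results and the basic estimates, and Chapter \ref{sec_low} proves Part (\ref{item_low}) of Theorem \ref{thm_main}. Chapter \ref{sec_attach} explains how to build and compare extensions. In Chapter \ref{sec_high} we prove the asymptotic formula, construct the extensions and deduce Theorem \ref{thm_rays}. Chapter \ref{sec_converse} treats the converse and finishes the proof of Theorem \ref{thm_main}. A classical lemma on flat ends is proved in the appendix.

\section{Wang's equation and affine spheres}\label{sec_wang}

\subsection{Quoted results}
Each properly convex domain $\Omega$ comes from an essentially unique complete hyperbolic affine sphere centered at $0$ \cite{cheng-yau_1}. Hence the value of $\|\ph\|_g$ at a point $x\in\Omega$ is a projective invariant $Q(\Omega,x)$ of the pair $(\Omega,x)$. Apart from textbook material, we use only the following.

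\begin{theorem}\label{thm_tools}\leavevmode
\begin{enumerate}
\item\label{item_calabi} \textup{(Calabi \cite{calabi})} We have $\kappa_g\leq0$, that is, $|\ph|^{2/3}\leq g$.
\item\label{item_yau} \textup{(Yau \cite{yau})} On a hyperbolic Riemann surface, a complete conformal metric of curvature at least $-1$ dominates the Poincar\'e metric.
\item\label{item_bh} \textup{(Benoist--Hulin \cite[\S3]{benoist-hulin})} The function $Q$ is continuous on the space of pointed properly convex domains with the Hausdorff topology. The ratio of the Busemann volume to the area form of $g$ lies between two universal positive constants.
\end{enumerate}
\end{theorem}

\subsection{Upper bound on a disk}
The next lemma is Ahlfors' proof of the Schwarz lemma \cite{ahlfors}, applied to Eq.\eqref{eqn_wang}.

\begin{lemma}\label{lemma_ahlfors}
Pull $g$ and $\ph$ back to a disk by a holomorphic immersion, and let $g_1$ be the Poincar\'e metric of the disk. If $|\ph|^{2/3}\leq Mg_1$ for a constant $M$, then $g\leq(1+M)g_1$.
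\end{lemma}
\begin{proof}
Let $g_2\geq g_1$ be the Poincar\'e metric of a smaller concentric disk. The ratio $h=g/g_2$ tends to $0$ at the boundary of that disk, so it has an interior maximum. At this point, Eq.\eqref{eqn_wang} gives
\[
0\geq\tfrac12\Delta_{g_2}\log h=h-1-h^{-2}\|\ph\|^2_{g_2}\geq h-1-h^{-2}M^3 .
\]
Thus $h^2(h-1)\leq M^3$, which forces $h\leq1+M$. Now let the smaller disk exhaust the larger one.
\end{proof}

A \emph{flat chart} is a domain $V\subset\C$ with a holomorphic immersion into $\widetilde\Sigma$ along which $\ph=-\dif z^3$. The sign is chosen so that rays in the direction $1$ are negative. In a flat chart, $\Delta u=2(e^u-e^{-2u})$. If $V$ contains the disk of radius $r$ about $z$, then
\begin{equation}\label{eqn_coarse}
0\leq u(z)\leq 4/r^2 .
\end{equation}
Indeed, the lower bound is Theorem \ref{thm_tools} (\ref{item_calabi}). The Poincar\'e metric of the disk is at least $4r^{-2}|\dif z|^2$, with equality at the center, so Lemma \ref{lemma_ahlfors} with $M=r^2/4$ gives $e^{u(z)}\leq1+4/r^2$. This is the coarse bound of \cite[\S2]{nie}, and we need nothing finer.

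\subsection{Comparison with the \c{T}i\c{t}eica frame}
Let $\nu_1=e^{-\pi\ima/3}$, $\nu_2=e^{\pi\ima/3}$ and $\nu_3=-1$ be the cube roots of $-1$. Put $\lambda_j(z)=\sqrt2\re(\nu_jz)$, so that
\[
\lambda_1=\frac{x+\sqrt3\,y}{\sqrt2},\qquad\lambda_2=\frac{x-\sqrt3\,y}{\sqrt2},\qquad\lambda_3=-\sqrt2\,x .
\]
Set $\Lambda=\diag(\lambda_1,\lambda_2,\lambda_3)$ and $E=e^\Lambda$. For $u=0$ and $\phi=-1$, the system \eqref{eqn_structure} is solved by the \emph{\c{T}i\c{t}eica affine sphere} $(e^{\lambda_1},e^{\lambda_2},e^{\lambda_3})$, which projects onto a triangle. In particular, $Q\equiv1$ on triangles.

In any flat chart, let $F$ be the real matrix with columns
\begin{equation}\label{eqn_frame}
f_j=\tfrac13\big(f+\sqrt2\,\bar\nu_jf_z+\sqrt2\,\nu_jf_{\bar z}\big),\qquad j=1,2,3 .
\end{equation}
It differs from $(f,f_x,f_y)$ by a constant invertible matrix, and $f=f_1+f_2+f_3$. Define a matrix valued $1$-form $\Xi$ by
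\[
\dif F=F\,(\dif\Lambda+\Xi).
\]
Matrices carry the Euclidean operator norm, and $1$-forms are measured with $|\dif z|$.

\begin{lemma}\label{lemma_xi}
There is a universal constant $C$ such that $\|\Xi\|(z)\leq C/r^2$ whenever the flat chart contains the disk of radius $r\geq3$ about $z$.
\end{lemma}
\begin{proof}
From \eqref{eqn_structure} and $\nu_j^3=-1$ we get
\[
\pa_zf_j-(\pa_z\lambda_j)f_j=\tfrac13\Big(\sqrt2\,\bar\nu_ju_zf_z+\bar\nu_j(1-e^{-u})f_{\bar z}+\tfrac{1}{\sqrt2}\nu_j(e^u-1)f\Big).
\]
Since $f_j$ is real, it follows that $\|\Xi\|=O(u+|\nabla u|)$ where $0\leq u\leq1$. By \eqref{eqn_coarse}, on the unit disk about $z$ we have $0\leq u\leq4/(r-1)^2\leq 1$, and hence also $\Delta u=O(r^{-2})$. The interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{gt} gives $|\nabla u(z)|=O(r^{-2})$.
\end{proof}

\begin{lemma}\label{lemma_gronwall}
Suppose a flat chart contains the segment from $z$ to $z+\xi$, and let $\eta$ be the integral of $\|\Xi\|$ over this segment. Then
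\[
\big\|F(z)^{-1}F(z+\xi)-E(\xi)\big\|\leq(e^\eta-1)\,\|E(\xi)\| .
\]
\end{lemma}
\begin{proof}
Put $Y(t)=F(z)^{-1}F(z+t\xi)$ and $K(t)=\Xi_{z+t\xi}(\xi)$ for $t\in[0,1]$. By variation of constants,
\[
Y(t)-E(t\xi)=\int_0^tY(s)K(s)E\big((t-s)\xi\big)\,\dif s .
\]
As $E$ is positive and diagonal, $\|E(s\xi)\|\,\|E((t-s)\xi)\|=\|E(t\xi)\|$. So, with $h(t)=\|Y(t)\|/\|E(t\xi)\|$, the right-hand side has norm at most $\|E(t\xi)\|\int_0^th\|K\|$. In particular $h(t)\leq1+\int_0^th\|K\|$, and Gronwall's inequality gives $\int_0^1h\|K\|\leq e^\eta-1$.
\end{proof}

\section{Finite volume ends and poles of order at most $2$}\label{sec_low}

\begin{proof}[Proof of Theorem \ref{thm_main} (\ref{item_low})]
By Theorem \ref{thm_tools} (\ref{item_bh}), we may measure volume with $g$.

Let $p$ be a pole of order at most $2$. Choose a neighborhood $\{0<|t|<1\}$ on which $t^2\phi(t)$ is bounded. Its Poincar\'e metric is $g_1=(|t|\log|t|)^{-2}|\dif t|^2$, so $|\ph|^{2/3}/g_1$ is bounded. Lemma \ref{lemma_ahlfors}, applied to the universal cover of this neighborhood, shows that $g/g_1$ is bounded. Since $g_1$ has finite area near $p$, so does $g$.

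Conversely, suppose a closed neighborhood $W$ of $p$, with compact boundary, has finite $g$-area. We claim that $p$ is a puncture. This is clear if $\Sigma$ is not hyperbolic. Otherwise $W$ has finite hyperbolic area by Theorem \ref{thm_tools} (\ref{item_yau}). Its thick part is then compact, since $W$ cannot contain infinitely many disjoint embedded disks of a fixed radius. So $p$ has a neighborhood in a noncompact component of the thin part, that is, in a cusp. This proves the claim.

In a coordinate $t$ centered at $p$, the function $|\phi|^{2/3}$ is subharmonic, and it is integrable by Theorem \ref{thm_tools} (\ref{item_calabi}). The mean value inequality on the disk of radius $|t|/2$ about $t$ yields
\[
|t|^2|\phi(t)|^{2/3}\leq\frac4\pi\int_{0<|s|<2|t|}|\phi(s)|^{2/3}\,\dif\mathrm{Area}(s)\longrightarrow0\quad\text{as }t\to0 .
\]
Thus $t^3\phi(t)\to0$, and $p$ is a pole of order at most $2$.
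\end{proof}

\section{Attaching a boundary circle}\label{sec_attach}
In this chapter, $U\cong\mathbb{S}^1\times[0,\infty)$ is a closed neighborhood of $p$ and $T$ generates the deck group of its universal cover $\widetilde U$. We fix a lift $\widetilde U\to\widetilde\Sigma$ and use it to regard $f$ and $\delta$ as maps on $\widetilde U$. Then $f\circ T=Hf$, where $H\in\Gamma$ is the holonomy around $p$.

\subsection{Existence of extensions}
Cut $U$ along $N\geq1$ curves of the form $\{\theta\}\times[0,\infty)$. Let $\gamma_k$ ($k\in\Z$) be their lifts to $\widetilde U$, numbered consecutively so that $T\gamma_k=\gamma_{k+N}$. Let $D_k$ be the closed half-strip between $\gamma_k$ and $\gamma_{k+1}$.

\begin{proposition}\label{prop_attach}
Assume that for every $k$:
\begin{itemize}
\item $\delta$ has a limit $q_k$ along $\gamma_k$, and $q_k\neq q_{k+1}$;
\item the limit points of $\delta$ at infinity in $D_k$ lie on a segment $I_k$ with endpoints $q_k$ and $q_{k+1}$;
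\item $I_{k-1}\cap I_k=\{q_k\}$.
\end{itemize}
Then $X$ has an extension at $p$ whose boundary develops onto $A=\bigcup_kI_k$. Its vertices correspond to those $k$ modulo $N$ for which $I_{k-1}$ and $I_k$ are not collinear.
\end{proposition}
\begin{proof}
\textbf{Step 1. The surface.} The map $\delta:D_k\to\Omega$ is proper. It is also injective: otherwise $N=1$ and $H$ has a fixed point in $\Omega$, so $H$ is the identity, contradicting $Hq_0=q_1\neq q_0$. Hence $\delta(\pa D_k)\cup\{q_k,q_{k+1}\}$ is a Jordan arc crossing the closed disk $\overline\Omega$, and $\delta(D_k)$ is one of its two sides in $\Omega$. By the Schoenflies theorem, the closure of $\delta(D_k)$ is a closed disk, obtained by adding an arc of $\pa\Omega$ from $q_k$ to $q_{k+1}$. This arc lies in $I_k$, so it equals $I_k$. Glue the $N$ disks with $0\leq k<N$ cyclically along the closures of the curves $\delta(\gamma_k)$, using $H$ for the last gluing. The result is a compact annulus, consisting of $U$ and one more circle. This defines a bordification $\Sigma'$.

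\textbf{Step 2. The charts.} By construction, $\delta$ extends to a continuous equivariant map $\delta':\widetilde{\Sigma'}\to\overline\Omega$. It sends the interior bijectively to $\Omega$, and it sends the boundary to $\pa\Omega$ in a locally injective way. By invariance of domain, applied to the doubles of the two surfaces, $\delta'$ is a local homeomorphism to $\overline\Omega$. It therefore defines an $\RP$-structure with piecewise geodesic boundary and with the stated vertices. Moreover, $\delta'$ is injective. Indeed, if two points had the same image, the images of disjoint neighborhoods of them would overlap in $\Omega$.

\textbf{Step 3. Convexity.} The image of $\delta'$ is $\Omega\cup\Gamma A$. It is convex provided that every maximal segment $J\subset\pa\Omega$ meeting $A$ has its interior in $A$. This is clear if there is a vertex, since each edge of $A$ then ends at two corners of $\Omega$. Otherwise $A$ is an open subsegment of $J$, and $H$ fixes the endpoints of both. As $H$ moves $q_0$, it fixes at most two points of this line. So $A$ is the interior of $J$.
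\end{proof}

\subsection{Uniqueness of extensions}
An end may have more than one extension, so we must check that the invariants in Theorem \ref{thm_main} do not depend on the choice.

Let $X'$ be any extension at $p$. Its developing map is injective, hence sends boundary points to $\pa\Omega$. Near each of these the convex domain $\Omega$ coincides with the model half-plane or angle. So the lift of the boundary circle adjacent to $\widetilde U$ develops onto an open subset $A'\subset\pa\Omega$. If $H$ is the identity, then $A'$ is also compact, and $A'=\pa\Omega$. If not, $A'$ is an open arc on which $H$ acts freely, with quotient the boundary circle. Orbits in $A'$ then converge to its endpoints, which are fixed by $H$. Thus $A'$ is a connected component of $\pa\Omega\setminus\mathrm{Fix}(H)$. In either case, $A'$ and $H$ determine the number of vertices of $X'$ and whether $X'$ is principal.

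\begin{proposition}\label{prop_unique}
All extensions of $X$ at $p$ have the same number of vertices. If one of them is principal, then all are.
\end{proposition}
\begin{proof}
Let $X'$ and $X''$ be extensions, with associated sets $A'$ and $A''$. It suffices to prove that $A'=A''$ when $X'$ has a vertex or is principal. We may assume that $H$ is not the identity.

There is a closed segment $\sigma$, with interior in $\Omega$ and an endpoint $b\in A'$, such that $H^k\sigma$ accumulates only at fixed points of $H$ as $|k|\to\infty$. If $X'$ has a vertex, take a chord joining two points of $A'$ on either side of a corner; then $H^k\sigma$ shrinks to an endpoint of $A'$. If $X'$ is principal, take any short segment from $A'$ into $\Omega$. It misses the two invariant lines through the saddle point of $H$, so $H^k\sigma$ shrinks to the attracting or the repelling point.

Let $x_i\in\sigma\cap\Omega$ converge to $b$. These points eventually lie in $\delta(\widetilde U)$, and their projections to $\Sigma$ tend to $p$. Since $X''$ is also defined on a bordification at $p$, after passing to a subsequence we have $H^{k_i}x_i\to b''\in A''$ for some integers $k_i$. As $b''$ is not fixed by $H$, the $k_i$ are bounded. So $b''=H^kb\in A'$ for some $k$. The components $A'$ and $A''$ therefore meet, and hence coincide.
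\end{proof}

\section{$\RP$-structures near poles of order at least $3$}\label{sec_high}

\subsection{Asymptotics in a sector}
The following proposition is the heart of the proof. We write $e_1,e_2,e_3$ for the standard basis of $\R^3$.

\begin{proposition}\label{prop_sector}
Let $0<\beta<\alpha<\frac\pi2$, and suppose a flat chart contains all large $z$ with $|\arg z|<\alpha$. Then there is a matrix $B$ with columns $v_1,v_2,0$, where $v_1$ and $v_2$ are linearly independent, such that the following hold uniformly as $z=x+\ima y\to\infty$ with $|\arg z|\leq\beta$:
\begin{gather}
F(z)=BE(z)+o\big(\|E(z)\|\big),\label{eqn_F}\\
F(z)^{-1}e^{\lambda_j(z)}v_j\longrightarrow e_j\quad(j=1,2),\label{eqn_plane}\\
\mathrm{dist}_{\RP}\Big(\delta(z),\ \big[e^{\sqrt6\,y}v_1+v_2\big]\Big)\longrightarrow0 .\label{eqn_delta}
\end{gather}
\end{proposition}
\begin{proof}
Let $S=\{|\arg z|\leq\beta,\ x\geq x_0\}$ with $x_0$ large. By Lemma \ref{lemma_xi}, $\|\Xi\|=O(x^{-2})$ on $S$. Consider a segment in $S$ from $z=x+\ima y$ to $z+\xi$ which is either vertical, or horizontal with $\xi>0$. The integral of $\|\Xi\|$ over it is $O(1/x)$, so Lemma \ref{lemma_gronwall} gives
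\begin{equation}\label{eqn_step}
\frac{F(z+\xi)}{\|E(\xi)\|}=F(z)\left(\frac{E(\xi)}{\|E(\xi)\|}+O(1/x)\right).
\end{equation}
For real $t\geq0$ we have $\|E(t)\|=e^{t/\sqrt2}$, and $E(t)/\|E(t)\|\to\Pi:=\diag(1,1,0)$ as $t\to+\infty$.

\textbf{Step 1. The real axis.} Put $Y(t)=F(t)/\|E(t)\|$ for $t\geq x_0$. By \eqref{eqn_step} with $z=x_0$, the function $Y$ is bounded. By \eqref{eqn_step} with $z=s\geq x_0$,
\[
\limsup_{t\to+\infty}\|Y(t)-Y(s)\Pi\|=O(1/s).
\]
As $s$ is arbitrary, $Y$ has a limit $B$, and $B=B\Pi$. So $B$ has columns $v_1,v_2,0$.

\textbf{Step 2. Vertical segments.} By Step 1, $F(x)=BE(x)+o(\|E(x)\|)$. Apply \eqref{eqn_step} to the segment from $x$ to $z=x+\ima y$. Since
\[
\|E(x)\|\,\|E(\ima y)\|=e^{(x+\sqrt3|y|)/\sqrt2}=\|E(z)\|,
\]
we obtain \eqref{eqn_F}.

\textbf{Step 3. Independence.} Fix $z\in S$ and let $\xi\to+\infty$ in \eqref{eqn_step}. By \eqref{eqn_F}, the left-hand side tends to $BE(z)$. Therefore
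\[
F(z)^{-1}BE(z)=\Pi+O(1/x).
\]
This is \eqref{eqn_plane}, and it shows that $v_1$ and $v_2$ are independent.

Finally, adding the columns in \eqref{eqn_F} gives $f=e^{\lambda_1}v_1+e^{\lambda_2}v_2+o(e^{\lambda_1}+e^{\lambda_2})$. By independence, the main term has norm comparable to $e^{\lambda_1}+e^{\lambda_2}$. Since $\lambda_1-\lambda_2=\sqrt6\,y$, we get \eqref{eqn_delta}.
\end{proof}

\subsection{Poles of order $\geq4$}\label{subsec_high}
\begin{proposition}\label{prop_high}
If $p$ is a pole of order $n+3$ with $n\geq1$, then $X$ has an extension at $p$ with exactly $n$ vertices.
\end{proposition}
\begin{proof}
\textbf{Step 1. Flat charts.} Choose a coordinate $w$, with $p$ at $w=\infty$, and scale it so that
\[
\ph=-(n/3)^3w^{n-3}\big(1+O(1/w)\big)\dif w^3
\]
on $U=\{|w|\geq r\}$, with $r$ large. On $\widetilde U$, put $\zeta=w^{n/3}$, with real argument $\arg\zeta=\frac n3\arg w$. Let $z$ be a primitive of the cube root of $-\ph$ for which $\dif z/\dif\zeta=1+O(1/w)$. For $k\in\Z$, set
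\[
\zeta_k=e^{-2\pi\ima k/3}\zeta,\qquad\arg\zeta_k=\arg\zeta-\tfrac{2\pi k}{3},\qquad z_k=e^{-2\pi\ima k/3}z .
\]
For large $\rho$, the function $\zeta_k$ identifies a part of $\{|\arg\zeta_k|<\frac\pi2\}\subset\widetilde U$ with the half-plane $\{\re\zeta_k>\rho\}$, and $|\dif z_k/\dif\zeta_k-1|<\frac12$ there. Integrating along segments shows that $z_k$ is injective on this half-plane and that $z_k/\zeta_k\to1$ at infinity. By Rouch\'e's theorem, for each $\alpha<\frac\pi2$ the image contains all large points with $|\arg z_k|<\alpha$. So Proposition \ref{prop_sector} applies to the flat chart $z_k$ with some $\beta>\frac\pi3$. Denote its frame by $F^k$ and the resulting vectors by $v_1^k,v_2^k$.

\textbf{Step 2. Edges.} Cut $U$ along the $n$ radial curves whose lifts are $\gamma_k=\{\arg w=(2k-1)\pi/n\}$. Then $D_k=\{|\arg\zeta_k|\leq\frac\pi3\}$, so \eqref{eqn_delta} holds at infinity in $D_k$. We have $\im z_k\to-\infty$ along $\gamma_k$ and $\im z_k\to+\infty$ along $\gamma_{k+1}$. Thus $\delta$ has the distinct limits $q_k=[v_2^k]$ and $q_{k+1}=[v_1^k]$ along these curves. All its limit points at infinity in $D_k$ lie on the segment $I_k$ formed by the nonnegative combinations of $v_1^k$ and $v_2^k$.

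\textbf{Step 3. Corners.} Far out on $\gamma_{k+1}$, both charts $z_k$ and $z_{k+1}$ are defined. By \eqref{eqn_frame}, if $F^k=(f_1,f_2,f_3)$, then $F^{k+1}=(f_3,f_1,f_2)$. Apply \eqref{eqn_plane} in both charts at such a point. In the frame $F^k$ at this point, the plane spanned by $I_k$ is close to $\langle e_1,e_2\rangle$, while the plane spanned by $I_{k+1}$ is close to $\langle e_3,e_1\rangle$. So $I_k$ and $I_{k+1}$ are not collinear, and Proposition \ref{prop_attach} gives an extension with $n$ vertices.
\end{proof}

\subsection{Third order poles}\label{subsec_three}
\begin{proposition}\label{prop_three}
Let $p$ be a pole of order $3$ with residue $R$. Then $X$ has an extension at $p$ with geodesic boundary, which is principal if and only if $\re(R)>0$. The holonomy around $p$ has the eigenvalues stated in Theorem \ref{thm_main}.
\end{proposition}
\begin{proof}
Choose any cube root $a$ of $R$ with $\re(a)>0$; there is at least one. Near $p$, a cube root of $\ph$ has the form $a(t^{-1}+h'(t))\dif t$ with $h$ holomorphic. Replacing $t$ by $te^{h(t)}$, we may assume that $\ph=Rt^{-3}\dif t^3$ on $U=\{0<|t|\leq\varepsilon\}$. Then $z=-a\log(t/\varepsilon)$ is a flat chart which identifies $\widetilde U$ with the half-plane $\{\re(z/a)\geq0\}$, and
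\[
Tz=z+\tau,\qquad\tau=-2\pi\ima\,a,\qquad\im\tau\neq0 .
\]
This half-plane contains a sector around the positive real axis, so Proposition \ref{prop_sector} applies. Take $N=1$ and $\gamma_k=k\tau+\R_{\geq0}$. By \eqref{eqn_delta}, the hypotheses of Proposition \ref{prop_attach} hold with
\[
q_k=\big[e^{\sqrt6\,k\im\tau}v_1+v_2\big].
\]
We obtain an extension without vertices, whose boundary develops onto an open segment joining $[v_1]$ and $[v_2]$.

Next, divide the identity $HF(s)=F(s+\tau)$ by $\|E(s)\|$ and let $s\to+\infty$. By \eqref{eqn_F}, we get $HB=BE(\tau)$, that is, $Hv_j=e^{\lambda_j(\tau)}v_j$ for $j=1,2$. Since $\det H=1$, the third eigenvalue is $e^{\lambda_3(\tau)}$. These are the stated values, because $\lambda_j(\tau)=\sqrt2\re\big(2\pi\ima(-\nu_ja)\big)$ and the numbers $-\nu_ja$ are the cube roots of $R$.

The extension is principal exactly when $\lambda_3(\tau)$ lies strictly between $\lambda_1(\tau)$ and $\lambda_2(\tau)$. This is equivalent to $\re(R)>0$, since
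\[
(\lambda_1-\lambda_3)(\tau)\cdot(\lambda_2-\lambda_3)(\tau)=\tfrac32\big(3(\re\tau)^2-(\im\tau)^2\big)=-6\pi^2\,\frac{\re(R)}{\re(a)} .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm_rays}}\label{subsec_rays}
We use the extensions just built. Their developing maps are homeomorphisms onto open subsets of $\overline\Omega$, so convergence can be read off in $\overline\Omega$.

Suppose $m\geq4$, and lift a ray tending to $p$ to $\widetilde U$. The function $z$ has constant velocity along it, so the velocity of $\zeta$ has a nonzero limit, and $\arg\zeta$ converges. Hence, for some $k$, the ray is eventually a straight line in the chart $z_k$, with direction angle $\theta\in[-\frac\pi3,\frac\pi3]$. It is negative if and only if $\theta=0$. If $\theta\neq0$, then $y\to\pm\infty$ along the ray, which converges to a vertex by \eqref{eqn_delta}.

Suppose $m=3$. Along a negative ray $\gamma$ tending to $p$, the velocity of $\log t$ is $-1/a$ for a cube root $a$ of $R$ with $\re(a)>0$. With this choice of $a$ in Section \ref{subsec_three}, the rays parallel to $\gamma$ are the horizontal ones.

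In both cases, \eqref{eqn_delta} shows that the horizontal ray at height $y$ converges to $[e^{\sqrt6\,y}v_1+v_2]$. These points parametrize the open edge, and the Hilbert distance between those with parameters $y$ and $y'$ is $\sqrt6\,|y-y'|$. \qed

\smallskip
Formula \eqref{eqn_delta} also shows that a sequence going to infinity in $D_k$ converges to a boundary point exactly when its height $y$ converges in $[-\infty,+\infty]$. This is the topology of the negative ray bordification in \cite[\S5]{nie}.

\section{From (piecewise) geodesic boundaries to poles}\label{sec_converse}

\subsection{Rescaling near edges and corners}
\begin{proposition}\label{prop_converse}
If $X$ has an extension at $p$, then $p$ is a pole of order at least $3$.
\end{proposition}
\begin{proof}
We claim that $\|\ph\|_g\to1$ at $p$. By compactness of the boundary circle, it is enough to show that $Q(\Omega,x_i)\to1$ when $x_i\in\Omega$ converges to the developed image $b$ of a boundary point. We use affine coordinates in which $\Omega$ is bounded, and write $x_i=(s_i,t_i)$.

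If $b$ comes from a vertex, we may assume that $b=(0,0)$ and that $\Omega$ agrees near $b$ with the quadrant $\Delta=(0,\infty)^2$. Put $L_i=\diag(1/s_i,1/t_i)$. The domains $L_i\Omega$ lie in $\Delta$ by convexity, and eventually contain any given compact subset of $\Delta$. Also $L_ix_i=(1,1)$.

Otherwise, we may assume that $\Omega$ lies in the upper half-plane, that $\overline\Omega$ meets the horizontal axis in $[-1,1]\times\{0\}$, and that $b=(s,0)$ with $|s|<1$. Put $L_i=\diag(1,1/t_i)$ and $\Delta=(-1,1)\times(0,\infty)$. Again $L_i\Omega$ eventually contains any given compact subset of $\Delta$, and $L_ix_i\to(s,1)$. A convergent sequence of points of the domains $L_i\Omega$ tends either to a point of $[-1,1]\times[0,\infty)$ or, since $\Omega$ is bounded, to the vertical point at infinity.

In both cases $\Delta$ is a projective triangle, $L_i\Omega\to\Delta$ in the Hausdorff topology of $\RP$, and $L_ix_i$ converges in $\Delta$. So $Q(\Omega,x_i)=Q(L_i\Omega,L_ix_i)\to1$ by Theorem \ref{thm_tools} (\ref{item_bh}). This proves the claim.

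It follows that $|\ph|^{2/3}\geq g/2$ on a closed annular neighborhood of $p$. On this neighborhood, $\ph$ has no zeros and $|\ph|^{2/3}$ is complete. After shrinking, the neighborhood is conformally $\{1\leq|w|<\rho\}$ with $\rho\leq\infty$, and Lemma \ref{lemma_flat} concludes the proof.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm_main}}
Part (\ref{item_low}) was proved in Chapter \ref{sec_low}. By Propositions \ref{prop_high} and \ref{prop_three}, a pole of order $m\geq3$ has an extension with $m-3$ vertices. Conversely, suppose $X$ has an extension at $p$ with $n\geq0$ vertices. By Proposition \ref{prop_converse}, $p$ is a pole of some order $m\geq3$, so there is also an extension with $m-3$ vertices. Proposition \ref{prop_unique} gives $n=m-3$. This proves Parts (\ref{item_high}) and (\ref{item_three}). The last assertion holds for the extension of Proposition \ref{prop_three}, and hence for every extension by Proposition \ref{prop_unique}. \qed

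\appendix
\section{Complete flat ends}
The following lemma is a special case of Huber's results \cite{huber}. For completeness we include the classical argument, which we take from \cite[\S9]{osserman}.

\begin{lemma}\label{lemma_flat}
Let $\ph=\phi(w)\dif w^3$ be holomorphic and without zeros on $\{1\leq|w|<\rho\}$, where $\rho\leq\infty$. If $|\ph|^{2/3}$ is complete, then $\rho=\infty$ and $\ph$ has a pole of order at least $3$ at infinity.
\end{lemma}
\begin{proof}
By Laurent expansion, $\phi=w^ke^{3h+h_-}$, where $k\in\Z$, $h$ is holomorphic on $\{|w|<\rho\}$, and $h_-$ is bounded. Fix an integer $l\geq\max(0,k/3)$, and let $G$ be the primitive of $w^le^h$ with $G(0)=0$. Since $|\phi|^{1/3}\leq C|G'|$ for $|w|\geq1$, every path of finite $|\dif G|$-length converges in $\{|w|<\rho\}$.

Near $0$, the equation $G(w(s))=s^{l+1}$ has a holomorphic solution with $w(0)=0$. This solution continues along every ray from $s=0$. Indeed, a bounded piece of a ray gives a path of finite length. Its limit point has $G\neq0$, so it is not $0$, and $G'\neq0$ there. Thus $w(s)$ is a nonconstant entire function, and $\rho=\infty$ by Liouville's theorem.

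The equation shows that $w(s)$ is proper, hence a polynomial. Then $G(w)=O(|w|^{l+1})$, so $h$ is constant. Therefore $|\phi|$ is comparable to $|w|^k$, and completeness forces $k\geq-3$. The order of $\ph$ at infinity is $k+6\geq3$.
\end{proof}

\end{document}
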